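\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ls}{\mathscr L}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Kc}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title[Stable self-similar blowup]{Stable self-similar blowup for higher order semilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
$$\partial_tu=-(-\Delta)^mu+|u|^{p-1}u$$
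in $\R^N$ with $m\ge2$. Budd, Galaktionov and Williams conjectured that it has at least $2\lfloor m/2\rfloor$ nontrivial self-similar blowup solutions, one of which is stable. We prove these two statements for every $m\ge 2$, all large $N$, and all $p$ in a range containing $1<p\le\frac{N+2m}{N-2m}$. The number of profiles in fact tends to infinity with $N$. We also prove the stability statement in the model case $N=1$, $m=2$, for $p=2$ and nearby exponents. Stability holds for perturbations that are small in the supremum norm, with no symmetry, and gives an open set of data with single point self-similar blowup. In large dimensions, the proof reduces the problem to a one dimensional logarithmic Schr\"odinger equation by means of a singular power weight.
\end{abstract}
\maketitle

\section{Introduction.}

The subject of this paper is the equation
\begin{equation}\label{Pb}
\partial_tu=-(-\Delta)^mu+|u|^{p-1}u,\qquad u(0)=u_0,
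\end{equation}
where $u(t):\R^N\to\R$, $p>1$ and $m\geq 1$ is an integer. By Duhamel's formula, it is locally well posed in the space $C_0$ of continuous functions vanishing at infinity. If the maximal time $T$ is finite, then $\|u(t)\|_\infty\to\infty$ as $t\to T$. We call $x_0$ a blowup point if $u$ is unbounded in every neighborhood of $(x_0,T)$.

The function $(T-t)^{-\frac1{p-1}}f\big((x-x_0)/(T-t)^{\frac1{2m}}\big)$ solves \eqref{Pb} exactly when
\begin{equation}\label{eq:f}
(-\Delta)^mf+\frac1{2m}\,y\cdot\nabla f+\frac f{p-1}=|f|^{p-1}f .
\end{equation}
By a \emph{profile} we mean a nonzero real distributional solution $f\in C_0$ of \eqref{eq:f}. The constant solutions $\pm\kappa$, where $\kappa=(p-1)^{-\frac1{p-1}}$, are thus not profiles.

For $m=1$ and $(N-2)p\le N+2$, Giga and Kohn \cite{GK} proved that there is no profile. The stable blowup, constructed by Bricmont--Kupiainen \cite{BK} and Merle--Zaag \cite{MZ}, converges to $\kappa$ in similarity variables, with a logarithmic correction to the spatial scale.

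For odd $m\ge3$, Ghoul, Nguyen and Zaag \cite{GNZ} constructed the analogous solution, which had been predicted by Galaktionov \cite{G01}. It is not expected to be stable. The linearization at $\kappa$ has the eigenvalues $1-\frac k{2m}$, $k\ge0$, and those with $2\le k<2m$ are positive and do not come from symmetries. This leaves the question of what a stable singularity of \eqref{Pb} looks like when $m\geq2$.

Budd, Galaktionov and Williams \cite{BGW} proposed an answer, based on formal bifurcation arguments and numerics in dimension one. They conjectured that there are at least $2\lfloor m/2\rfloor$ profiles, and that the simplest one, which has a single maximum, is stable (see also \cite[Section 1]{GNZ}). For $m=2$ and $N=1$, Galaktionov \cite{G09,G10} outlined a shooting argument for one profile and computed two profiles for several exponents, including $p=2$. He pointed out the lack of general existence results in higher dimensions. We know of no proof that any blowup regime of \eqref{Pb} is stable for $m\geq2$. One obstacle is that there is no maximum principle. Another is that \eqref{eq:f} has no known variational structure.

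\begin{definition}[Stable profile]\label{def:stable}
A profile $f$ is \emph{stable} if there are $\delta_0,\omega,C>0$ with the following property. For every $u_0\in C_0$ with $\delta:=\|u_0-f\|_\infty\le\delta_0$, there are $T$ and $x_0$ with $|T-1|+|x_0|\le C\delta$ such that:\\
$(i)$ the solution $u$ of \eqref{Pb} blows up at time $T$, and $x_0$ is its only blowup point;\\
$(ii)$ for $0\le t<T$,
$$\sup_{x\in\R^N}\left|(T-t)^{\frac1{p-1}}u(x,t)-f\left(\frac{x-x_0}{(T-t)^{\frac1{2m}}}\right)\right|\le C\delta\,(T-t)^\omega .$$
\end{definition}

\begin{theorem}[Multiplicity and stability in large dimensions]\label{theo:1}
Let $m\ge2$ and $J\ge1$ be integers and let $0<\nu_0<1$. There is $N_0=N_0(m,J,\nu_0)$ such that for all $N\ge N_0$ and
\begin{equation}\label{range}
1<p\le1+\nu_0\,\frac{2m(2m-1)}{(m-1)N},
\end{equation}
the following holds.\\
$(i)$ There are radial profiles $f_1,\dots,f_J$ with $f_i\ne\pm f_j$ for $i\ne j$.\\
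$(ii)$ The profile $f_1$ is stable.
\end{theorem}

\begin{theorem}[Stability for the fourth order equation on the line]\label{theo:2}
Let $N=1$ and $m=2$. For $p=2$, and for all $p$ close enough to $2$, there is a stable even profile $f$. It satisfies $\|f-f_0\|_\infty\le0.03$, where
\begin{equation}\label{def:f0}
f_0=1.08\,\sigma^7+0.029\,\sigma^2,\qquad \sigma=(1+y^2/78)^{-1}.
\end{equation}
\end{theorem}

\begin{remark}
If $\nu_0>\frac{2m-2}{2m-1}$ and $N$ is large, then \eqref{range} contains the whole range $1<p\le\frac{N+2m}{N-2m}$ and some supercritical exponents. Taking $J=2\lfloor m/2\rfloor$, we obtain the multiplicity and the stability predicted in \cite{BGW}, for even and odd $m$ alike. The computations reported in \cite{G10} found at most two profiles for $m=2$ over a wide range of parameters. Theorem \ref{theo:1} shows that this does not persist in large dimensions.
\end{remark}

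\begin{remark}
The data in Definition \ref{def:stable} form a ball of $C_0$, so they include smooth compactly supported functions with no symmetry. For all these data, $(T-t)^{\frac1{p-1}}\|u(t)\|_\infty\to\|f\|_\infty$. In both theorems this limit is larger than $\kappa$. For Theorem \ref{theo:1} and $N_0$ large, this follows from \eqref{eq:shape} below.
\end{remark}

\begin{remark}
We do not settle the conjecture for all $(m,N,p)$. The dimension $N_0$ is not explicit, and we do not construct a second profile for $N=1$. We also do not prove that the stable profiles are monotone in $|y|$, or that they attract a dense set of blowup solutions.
\end{remark}

\noindent\textbf{Strategy of the proof.}

\smallskip
\noindent - \underline{\textit{Reduction to a spectral problem.}} The linearization of \eqref{Pb} at a profile has $N+1$ unstable modes, generated by translations in time and space. If it has no other mode in $\{\re\lambda\ge0\}$, the profile is stable. We prove this by the Lyapunov--Perron method and a topological choice of $(T,x_0)$, following the scheme used in \cite{BDS} for the harmonic map heat flow.

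\smallskip
\noindent - \underline{\textit{Large dimensions.}} We work in $L^2(|y|^{2\gamma-N}dy)$ with $\gamma=\frac{m-1}{2m-1}N$. For this exponent, the first order part of $(-\Delta)^m$ cancels the drift on a sphere. A weighted Rellich inequality and Young's inequality then confine the problem to a thin shell around that sphere, where the profile equation converges to
$$-DW''+c_*z^2W=W\log|W|.$$
This equation has infinitely many solutions, and we show that all of them are nondegenerate. Each gives a profile, and the Gaussian one gives the stable profile. Rellich inequalities via the Mellin transform are classical \cite{Y}. The Gaussian solution of the logarithmic equation goes back to \cite{BM}, and the passage from powers to logarithms was studied for scalar field equations in \cite{WZ}. See \cite{JS,ZZ} for multiplicity and for nondegeneracy of positive solutions in the presence of a potential.

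\smallskip
\noindent - \underline{\textit{The line.}} We perturb the explicit function $f_0$, in the spirit of \cite{BD}. The linearized operator is not symmetric, but one unstable eigenvalue is known exactly in each parity class. A trace inequality then reduces stability to four eigenvalue bounds for the symmetric part. These follow from a short computation with rational numbers, which we give.

\smallskip
Section \ref{sec:2} collects the properties of the linearized operator and derives the limit equation. Section \ref{sec:3} proves both theorems from two propositions, which are established in Sections \ref{sec:4} and \ref{sec:5}.

\section{The linearized operator and a formal approach.}\label{sec:2}

From now on $m\ge2$, and we write
$$\mu=\frac1{2m},\qquad\ep=p-1,\qquad a=\frac{2m}{\ep},\qquad g(u)=|u|^{p-1}u .$$
In the similarity variables
\begin{equation}\label{simvars}
u(x,t)=(T-t)^{-1/\ep}w(y,s),\qquad y=\frac{x-x_0}{(T-t)^\mu},\qquad s=\log\frac T{T-t},
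\end{equation}
equation \eqref{Pb} becomes
$$\partial_sw=\Ls_0w+g(w),\qquad \Ls_0=-(-\Delta)^m-\mu y\cdot\nabla-\frac1\ep .$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R)$.

\subsection{Spectral properties of the linearized operator.}

Let $\Kc_t(x)=t^{-\mu N}\Kc_1(t^{-\mu}x)$ be the kernel of $e^{-t(-\Delta)^m}$, which is a Schwartz function. Then
\begin{equation}\label{semigroup}
e^{s\Ls_0}\phi(y)=e^{-s/\ep}\,(\Kc_{1-e^{-s}}*\phi)(e^{-\mu s}y).
\end{equation}
This semigroup is strongly continuous on $C_0$ and on $L^2$. Both it and its transpose act smoothly on the Schwartz class. By duality, a tempered distribution $\phi$ with $(\lambda-\Ls_0)\phi=F$ satisfies
\begin{equation}\label{duhamel}
\phi=e^{-\lambda s}e^{s\Ls_0}\phi+\int_0^se^{-\lambda s'}e^{s'\Ls_0}F\,ds'.
\end{equation}
In particular, in $C_0$ and in $L^2$, the domain of the generator consists of all $\phi$ in the space for which the distribution $\Ls_0\phi$ lies in the space.

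For $k\ge0$, let $X_k$ be the space of continuous functions with $\|\phi\|_{X_k}=\sup(1+|y|)^k|\phi(y)|<\infty$. Formula \eqref{semigroup} gives
\begin{equation}\label{smoothing}
\|\nabla^je^{s\Ls_0}\phi\|_{X_k}\le C(1+s^{-j\mu})e^{-\mu(a-k)s}\|\phi\|_{X_k}.
\end{equation}

\begin{lemma}[Decay]\label{lem:decay}
Let $V,\phi\in C_0$, $\re\lambda\ge0$ and $0\le k<a$. If $(\lambda-\Ls_0-V)\phi\in X_k$, then $\nabla^j\phi\in X_k$ for $0\le j\le2m-1$.
\end{lemma}
\begin{proof}
By \eqref{smoothing}, $\mathcal R=\int_0^\infty e^{-\lambda s}e^{s\Ls_0}ds$ is bounded on $X_0$, and $\nabla^j\mathcal R$ is bounded on $X_k$ for $j\le 2m-1$. Write $V=V_1+V_2$ with $V_1$ compactly supported and $\|V_2\|_\infty$ small. By \eqref{duhamel}, $(1-\mathcal RV_2)\phi\in\mathcal RX_k\subset X_k$. The Neumann series for $(1-\mathcal RV_2)^{-1}$ converges on both $X_0$ and $X_k$, so $\phi\in X_k$. Hence $\phi\in\mathcal RX_k$, which gives the derivatives.
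\end{proof}

Given a profile $f$, let $\Ls=\Ls_0+g'(f)$ act on the complexification of $C_0$. Let $\Ec$ be the span of its generalized eigenfunctions with eigenvalues in $\{\re\lambda\ge0\}$.

\begin{lemma}[Spectral decomposition]\label{lem:spec}
Let $f$ be a profile and $0\le k<a$.\\
$(i)$ We have $\nabla^jf\in X_k$ for $j\le2m$. The $N+1$ functions $\Lambda f:=f/\ep+\mu y\cdot\nabla f$ and $\partial_if$ are linearly independent elements of $\Ec$, with $\Ls\Lambda f=\Lambda f$ and $\Ls\partial_if=\mu\,\partial_if$.\\
$(ii)$ The space $\Ec$ is finite dimensional. Its spectral projection $\Pi$ satisfies $\|e^{s\Ls}(1-\Pi)\|_{C_0\to C_0}\le Ce^{-2\omega s}$ for some $\omega>0$.\\
$(iii)$ Every $\phi\in\Ec$ satisfies $\nabla^j\phi\in X_k$ for $j\le2m-1$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:decay} with $V=|f|^\ep$ controls the derivatives of $f$ up to order $2m-1$. Differentiating the self-similar solution in $x_0$ and $T$ gives the two eigenvalue equations in the sense of distributions. Lemma \ref{lem:decay} applied to $\partial_if$ gives $\nabla^{2m}f\in X_k$, so $\Lambda f=g(f)-(-\Delta)^mf\in C_0$. A nonzero element of $C_0$ is neither constant in some direction nor homogeneous of degree $-a$. This proves the independence, and $(i)$ follows. Item $(iii)$ follows from Lemma \ref{lem:decay} by induction along Jordan chains.

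For $s'>0$, the operator $g'(f)e^{s'\Ls_0}$ is compact on $C_0$, by \eqref{smoothing} and Ascoli's theorem. Hence
$$e^{s\Ls}-e^{s\Ls_0}=\int_0^se^{(s-s')\Ls}g'(f)e^{s'\Ls_0}ds'$$
is compact, and the essential growth bound of $e^{s\Ls}$ is at most $-1/\ep$. For a semigroup with negative essential growth bound, the spectrum of the generator in $\{\re\lambda\ge0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}. This is $(ii)$.
\end{proof}

We say that $f$ is \emph{spectrally stable} if $\dim\Ec=N+1$.

\subsection{Approximate profiles in large dimensions.}\label{sec:22}

Set
\begin{equation}\label{params}
\gamma=\frac{m-1}{2m-1}N,\qquad b=\gamma-m,\qquad h=(\mu\gamma)^{-1/2},\qquad\nu=\frac\ep{h^2}=\frac\gamma a .
\end{equation}
Then $h\to0$ as $N\to\infty$, and \eqref{range} reads $0<\nu\le\nu_0$. For a spherical harmonic $Y$ of degree $n$,
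$$(-\Delta)^m(|y|^{-\xi}Y)=Q_n(\xi)|y|^{-\xi-2m}Y,\qquad Q_n(\xi)=\prod_{j=0}^{m-1}(\xi+2j+n)(N-2+n-\xi-2j).$$
Define a polynomial $P_n$, a radius $R$, a variable $z\in\R$ and a weight $\rho$ by
$$P_n(\tau)=\frac{Q_n(b-\gamma\tau)}{Q_0(b)},\qquad R^{2m}=h^2Q_0(b),\qquad|y|=Re^{\mu hz},\qquad\rho(z)=e^{-hz/2}.$$
Note that $\rho=(R/|y|)^m$, $e^{-z/h}=(R/|y|)^\gamma$ and $y\cdot\nabla=\gamma h\,\partial_z$. For $\phi=e^{-z/h}v(z)Y=(R/|y|)^b\rho v\,Y$ we therefore have the exact identity
\begin{equation}\label{conj}
\big((-\Delta)^m+\mu y\cdot\nabla\big)\phi=e^{-z/h}\big(A_nv+h^{-2}(\rho^2-1)v\big)Y,
\end{equation}
where
$$A_nv=h^{-2}\rho\,\big(P_n(h\partial_z)-1\big)(\rho v)+h^{-1}v'.$$
Thus $f=\kappa e^{-z/h}v(z)$ solves \eqref{eq:f} in $\R^N\setminus\{0\}$ exactly when
\begin{equation}\label{eq:v}
A_0v+G(z,v)=0,\qquad G(z,v)=\Big(\frac{\rho^2-1}{h^2}-\frac{\rho^{2\nu}|v|^\ep-1}\ep\Big)v .
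\end{equation}
In the same variables, $-\Ls$ acts on the harmonics of degree $n$ as $A_n+U(z,v(z))$, where
\begin{equation}\label{def:U}
U(z,v)=\partial_vG(z,v)=\frac{\rho^2-1}{h^2}-\frac{p\rho^{2\nu}|v|^\ep-1}\ep .
\end{equation}

Now let $N\to\infty$ and $\nu\to\nu_*\in[0,\nu_0]$, and put
$$D=\frac{(m-1)(2m-1)}{2m}>0,\qquad c_*=\frac{1-\nu_*}2>0 .$$
For fixed $n$, the coefficients of $P_n$ differ by $O(h^2)$ from those of
$$(1-\tau)^m\Big(1+\frac{m-1}m\tau\Big)^m=1-\tau-D\tau^2+\cdots,$$
and $P_n(0)=1+n(1-\mu)h^2+O(h^4)$. The terms of size $h^{-1}$ in $A_n$ cancel, since
$$h^{-1}\big(v'-\rho(\rho v)'\big)=h^{-1}(1-\rho^2)v'+\tfrac12\rho^2v .$$
Hence, in the sense of convergence of the coefficients in $C^\infty_{loc}$,
\begin{equation}\label{limA}
A_n\to A_*+n(1-\mu),\qquad A_*=-D\partial_z^2+z\partial_z+\tfrac12 .
\end{equation}
Next,
$$U=h^{-2}\Big(\rho^2-1-\frac{\rho^{2\nu}-1}\nu\Big)-\rho^{2\nu}\,\frac{p|v|^\ep-1}\ep,$$
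and the first term tends to $c_*z^2$ locally uniformly. The second fraction is at least $\log|v|$, and it is bounded above when $v$ is bounded. Therefore
\begin{equation}\label{limU}
U\to c_*z^2-1-\log|v|,\qquad G\to c_*z^2v-v\log|v|,\qquad|U|\le C\big(1+\big|\log|v|\big|\big).
\end{equation}
The first limit is locally uniform on $\{v\ne0\}$ and the second is locally uniform on $\R^2$. The bound holds on bounded sets of $(z,v)$, uniformly in $h$.

Finally, $e^{-z^2/4D}A_*e^{z^2/4D}=-D\partial_z^2+z^2/4D$. The substitution $v_*=e^{z^2/4D}W$ turns the limit of \eqref{eq:v} into
\begin{equation}\label{eq:W}
-DW''+c_*z^2W=W\log|W| .
\end{equation}
It turns the limit of the linearized operator into $\Hs+n(1-\mu)$, where
\begin{equation}\label{def:Hs}
\Hs=-D\partial_z^2+c_*z^2-1-\log|W| .
\end{equation}
Equation \eqref{eq:W} has the Gaussian solution
$$W_1=e^{D\beta_*-\beta_*z^2/2},\qquad D\beta_*^2=c_*+\beta_*/2,\qquad\beta_*>\frac1{2D}.$$
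For this solution, the lowest eigenvalue of $\Hs$ is $-1$ and the others are positive. So the only nonnegative eigenvalues of $\Ls$ in the limit are $1$, for $n=0$, and $\mu$, for $n=1$. These are the symmetry modes. Section \ref{sec:4} makes this argument rigorous.

\section{Proof of Theorems \ref{theo:1} and \ref{theo:2} without technical details.}\label{sec:3}

\subsection{Formulation of the problem.}
The two constructions are stated as follows.

\begin{proposition}[Profiles in large dimensions]\label{prop:1}
Under the assumptions of Theorem \ref{theo:1}, there are $J$ radial profiles, distinct up to sign, one of which is spectrally stable.
\end{proposition}

\begin{proposition}[A profile on the line]\label{prop:2}
Under the assumptions of Theorem \ref{theo:2}, there is a spectrally stable even profile with $\|f-f_0\|_\infty\le0.03$.
\end{proposition}

Given these, it remains to show that every spectrally stable profile $f$ is stable. The function $q=w-f$ solves
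\begin{equation}\label{eq:q}
\partial_sq=\Ls q+B(q),\qquad B(q)=g(f+q)-g(f)-g'(f)q .
\end{equation}
With $\bar p=\min\{p,2\}$ and $\|q_i\|_\infty\le1$,
$$\|B(q_1)-B(q_2)\|_\infty\le C(\|q_1\|_\infty+\|q_2\|_\infty)^{\bar p-1}\|q_1-q_2\|_\infty .$$

\subsection{Existence of solutions converging to the profile.}
By spectral stability, $\Ec$ is spanned by $\Lambda f$ and the $\partial_if$. So $e^{-s\Ls}\Pi$ is bounded for $s\ge0$. For small real $q_0\in C_0$, consider the equation
$$q(s)=e^{s\Ls}(1-\Pi)q_0+\int_0^se^{(s-s')\Ls}(1-\Pi)B(q(s'))\,ds'-\int_s^\infty e^{(s-s')\Ls}\Pi B(q(s'))\,ds'.$$
By Lemma \ref{lem:spec} and the contraction principle, it has a solution that depends continuously on $q_0$ and satisfies
\begin{equation}\label{qdecay}
\|q(s)\|_\infty\le C\|q_0\|_\infty e^{-\omega s}.
\end{equation}
This is a mild solution of \eqref{eq:q} with $q(0)=q_0-\Gamma(q_0)$, where
$$\Gamma(q_0)=\Pi q_0+\int_0^\infty e^{-s\Ls}\Pi B(q(s))\,ds=\Pi q_0+O(\|q_0\|_\infty^{\bar p})\in\Ec .$$

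Let $\delta=\|u_0-f\|_\infty$ be small. For $d=(T-1,x_0)$ near $0$, put $q_0^d(y)=T^{1/\ep}u_0(x_0+T^\mu y)-f(y)$. The map $d\mapsto q_0^d\in C_0$ is continuous. Since $\Lambda f,\nabla f\in C_0$, we have in $C_0$
$$q_0^d=(T-1)\Lambda f+x_0\cdot\nabla f+O(\delta)+o(|d|).$$
Identify the real elements of $\Ec$ with $\R^{1+N}$ by means of the basis $\Lambda f,\partial_if$. Then $\Gamma(q_0^d)=d+O(\delta)+o(|d|)$. For $K$ large and then $\delta$ small, the continuous map $d\mapsto d-\Gamma(q_0^d)$ sends the ball $|d|\le K\delta$ into itself. Brouwer's theorem gives $d$ in this ball with $\Gamma(q_0^d)=0$.

For this $d$, the function $w=f+q$ corresponds through \eqref{simvars} to the solution of \eqref{Pb} with datum $u_0$. Estimate \eqref{qdecay} is item $(ii)$ of Definition \ref{def:stable}.

\subsection{Conclusion of the theorems.}
Since $f\ne0$, item $(ii)$ shows that $u$ blows up at time $T$ and that $x_0$ is a blowup point. For $r>0$ let $M_r(t)=\sup_{|x-x_0|\ge r}|u(x,t)|$. By item $(ii)$ and the polynomial decay of $f$, there is $\theta>0$, independent of $r$, such that
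$$M_r(t)^\ep\le C_r(T-t)^{-1+\theta}.$$
We also have $\|g(u(t))\|_\infty\le C(T-t)^{-p/\ep}$ and $\int_{|x|\ge r}|\Kc_t|\le C_rt^{p/\ep}$. We use Duhamel's formula at points with $|x-x_0|\ge2r$, and split the source at distance $r$ from $x_0$. This gives
$$M_{2r}(t)\le C_r+C_r\int_0^t(T-t')^{-1+\theta}M_r(t')\,dt'.$$
So if $M_r(t)\le C_r(T-t)^{-\beta}$ for all $r>0$, the same holds with $\max\{\beta-\theta/2,0\}$ in place of $\beta$. Starting from $\beta=1/\ep$, we find after finitely many steps that every $M_r$ is bounded. This proves item $(i)$. Both theorems therefore follow from Propositions \ref{prop:1} and \ref{prop:2}.

\section{Profiles in large dimensions.}\label{sec:4}

Here we prove Proposition \ref{prop:1}. We may assume $\nu_0>1/2$. If the proposition were false, its conclusion would fail along a sequence $(N,p)$ with $N\to\infty$ and $\nu\to\nu_*\in[0,\nu_0]$. We fix such a sequence, index it by $h\to0$, and prove the conclusion for small $h$. Constants are independent of $h$ unless they carry the subscript $h$.

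\subsection{The limit problem.}
Let $\Sigma=\{W\in H^1(\R):zW\in L^2\}$.

\begin{lemma}[Solutions of the logarithmic equation]\label{lem:limit}
Equation \eqref{eq:W} has infinitely many real solutions in $\Sigma$. Every nonzero one has the following properties.\\
$(i)$ Its zeros are simple and finite in number. The function $v_*=e^{z^2/4D}W$ and its first two derivatives have Gaussian decay.\\
$(ii)$ Let $\lambda_*>0$ solve $\lambda_*(\lambda_*+1)=4Dc_*$. Then $-1$ and $\lambda_*$ are consecutive eigenvalues of $\Hs$. In particular $\ker\Hs=\{0\}$. For $W=W_1$ they are the two lowest eigenvalues.
\end{lemma}
\begin{proof}
The space $\Sigma$ embeds compactly in $L^1\cap L^\infty$, and $u\mapsto u\log|u|$ is continuous from $L^1\cap L^\infty$ to $L^2$. Hence
$$I(u)=\int\big(Du'^2+c_*z^2u^2-u^2\log|u|\big)$$
is even and $C^1$ on $\{u\in\Sigma:\|u\|=1\}$. It is coercive there, because $\int u^2\log|u|\le\log\|u\|_\infty$. By the compact embedding, it satisfies the Palais--Smale condition. An even $C^1$ functional that is bounded below and satisfies this condition on such a sphere has infinitely many critical points, by the Lusternik--Schnirelmann theorem \cite[Theorem II.5.7]{St}. Each of them solves $-Du''+c_*z^2u-u\log|u|=\ell u$ for some $\ell$. Then $W=e^\ell u$ solves \eqref{eq:W}, and distinct $u$ give distinct $W$.

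$(i)$ A solution is $C^2$ and tends to $0$ at infinity. The nonlinearity is log-Lipschitz, so Osgood's uniqueness theorem shows that all zeros are simple. For large $|z|$ the function $|W|$ is convex, so it has no zeros there.

Suppose $|W|\le Ce^{-\beta z^2/2}$ with $\beta\ge0$. Then $D|W|''\ge\big((c_*+\beta/2)z^2-C\big)|W|$. The maximum principle gives $|W|\le Ce^{-\beta'z^2/2}$ whenever $\beta'>0$ and $D\beta'^2<c_*+\beta/2$. Iterating from $\beta=0$, we reach every $\beta<\beta_*$. The equation and interpolation give the same decay for $W''$ and $W'$. Since $\beta_*>1/(2D)$, item $(i)$ follows.

$(ii)$ The potential of $\Hs$ is in $L^2_{loc}$, is bounded below and tends to infinity. So $\Hs$ is self-adjoint on its maximal domain, with discrete simple spectrum. By Sturm's theorem, the eigenfunction of index $j\ge0$ has exactly $j$ zeros. From \eqref{eq:W},
$$\Hs W=-W,\qquad\Hs W'=-2c_*zW,\qquad\Hs(zW)=-zW-2DW'.$$
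Hence $\psi=2DW'-\lambda_*zW$ satisfies $\Hs\psi=\lambda_*\psi$.

To count the zeros of $\psi$, let
$$\Theta=DW'^2-c_*z^2W^2+W^2\log|W|-\tfrac12W^2 .$$
Then $\Theta'=-2c_*zW^2$ and $\Theta(\pm\infty)=0$, so $\Theta\ge0$. Where $W\ne0$,
$$D\Big(\frac{W'}W\Big)'=c_*z^2-\log|W|-D\frac{W'^2}{W^2}=-\frac12-\frac\Theta{W^2}<0 .$$
If $W$ has $j$ zeros, then $\psi/W$ is strictly decreasing on each of the $j+1$ nodal intervals of $W$. Also, $\psi\neq0$ at the zeros of $W$. So $\psi\not\equiv0$, and $\psi$ has at most $j+1$ zeros. The eigenvalue $-1$ has index $j$, so $\lambda_*>-1$ has index exactly $j+1$.
\end{proof}

\subsection{Uniform estimates.}
The next two lemmas control the problem away from the shell $z=O(1)$.

\begin{lemma}[Positivity of the symbol]\label{lem:symbol}
For small $h$, all $n\ge0$ and all $\tau\in\R$,
$$\re P_n(i\tau)\ge\Big(\big(1+\tfrac nN\big)^2+\tfrac{\tau^2}{36}\Big)^m .$$
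\end{lemma}
\begin{proof}
Put $\alpha_j=b+2j+n$, $\beta_j=N-2-b-2j+n$ and $r_j=\gamma^2\tau^2/(\alpha_j\beta_j)$. Then
$$P_n(i\tau)=P_n(0)\prod_{j=0}^{m-1}\Big(1+r_j-i\gamma\tau\frac{\beta_j-\alpha_j}{\alpha_j\beta_j}\Big).$$
Let $r=\min_jr_j$. By \eqref{params}, uniformly in $n$ and $\tau$,
$$r_j\le(1+o(1))\,r,\qquad\frac{(\beta_j-\alpha_j)^2}{\alpha_j\beta_j}\le\frac{1+o(1)}{m(m-1)} .$$
The product thus has modulus at least $(1+r)^m$. Its argument $\vartheta$ satisfies
$$\vartheta^2\le(1+o(1))\frac m{m-1}\,\frac r{(1+r)^2}\le\frac{3r}{(1+r)^2}.$$
Since $\cos\vartheta\ge1-\vartheta^2/2>0$, its real part is at least
$$(1+r)^{m-2}\big(1+\tfrac r2+r^2\big)\ge\big(1+\tfrac r4\big)^m .$$
Finally, $\alpha_j,\beta_j\le N+n$, $P_n(0)\ge(1+n/N)^{2m}$ and $\gamma\ge N/3$, and the claim follows.
\end{proof}

\begin{lemma}[Confinement]\label{lem:conf}
Let $M\ge1$. For small $h$, and all $(z,v)$ with $\rho(z)|v|\le M$, the potential \eqref{def:U} satisfies
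\begin{equation}\label{adm}
\frac{1-\nu_0}2\,\frac{(\rho-1)^2}{h^2}-C_M\le U\le C_h(1+\rho^2).
\end{equation}
\end{lemma}
\begin{proof}
The upper bound is clear. Let $Z=eM\rho^{2/h^2-1}$. Since $p\le e^\ep$, we have $p\rho^{2\nu}|v|^\ep\le Z^\ep$. The quotient $(Z^\ep-1)/\ep$ is nondecreasing in $\ep$, and $\ep\le\nu_0h^2$. With $\nu'=\nu_0(1-h^2/2)\in[\frac12,\nu_0]$, this gives
$$U\ge\frac{\rho^2-1}{h^2}-\frac{(1+C_Mh^2)\rho^{2\nu'}-1}{\nu_0h^2}.$$
The inequality of arithmetic and geometric means gives the refined Young inequality of \cite{KM}:
$$\rho^{2\nu'}\le(2\nu'-1)\rho^2+(2-2\nu')\rho=1+\nu'(\rho^2-1)-(1-\nu')(\rho-1)^2 .$$
Hence $U\ge(1-\nu_0)h^{-2}(\rho-1)^2-C_M(1+\rho^2)$. We conclude with $1+\rho^2\le3+2(\rho-1)^2$.
\end{proof}

We call a family of continuous real functions $U_h(z)$ \emph{admissible} if it satisfies \eqref{adm} with a fixed constant $C_M$. Define
$$\Vc=\{v\in L^2(\R):\rho v\in H^m(\R)\},\qquad\|v\|_h^2=\|v\|^2+\|(\rho v)'\|^2+h^{-2}\|(\rho-1)v\|^2 .$$
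The space $\Vc$ carries the norm $\|v\|+\|\rho v\|_{H^m}$, and $\|\rho v\|_\infty\le C\|v\|_h$. The domain of $A_n+U_h$ is the set of $v\in\Vc$ with $(A_n+U_h)v\in L^2$.

Every term of $A_n+U_h$ except $h^{-1}\partial_z$ defines a continuous form on $\Vc\times\Vc$. For a cut-off function $\chi$ equal to $1$ near $0$, we have $\chi(\cdot/\ell)v\to v$ in $\Vc$ and $\re\langle v',\chi(\cdot/\ell)v\rangle\to0$ as $\ell\to\infty$. So the drift does not contribute to $\re\langle(A_n+U_h)v,v\rangle$. Plancherel's theorem, Lemma \ref{lem:symbol} and \eqref{adm} give, on the domain,
\begin{equation}\label{energy}
\re\langle(A_n+U_h)v,v\rangle\ge c\|v\|_h^2+\frac n3\|\rho v\|^2+c_h\|v\|_\Vc^2-C\|v\|^2 .
\end{equation}
Here $c,c_h>0$, and all constants are independent of $n$.

Moreover,
\begin{equation}\label{tail}
h^{-1}|\rho-1|\ge Z/4\quad\text{for }|z|\ge Z,\text{ provided }hZ\le1 .
\end{equation}
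A sequence with $h\to0$ and $\|v_h\|_h\le C$ thus has uniformly small tails in $L^2$ and is bounded in $H^1_{loc}$. A subsequence converges in $L^2(\R)$ and locally uniformly.

\begin{lemma}[Passage to the limit in the linear problem]\label{lem:linear}
Let $W$ and $v_*$ be as in Lemma \ref{lem:limit}. Let $U_h$ be admissible, with $U_h\to c_*z^2-1-\log|v_*|$ in $L^1_{loc}$. For small $h$ the following holds.\\
$(i)$ $A_0+U_h$ maps its domain bijectively onto $L^2$, and $\|v\|_h\le C\|(A_0+U_h)v\|$.\\
$(ii)$ Suppose $W=W_1$, and let $n\geq0$ be arbitrary. Let $F$ be a finite dimensional invariant subspace of $A_n+U_h$ on which all eigenvalues have real part $\le0$. Then $\dim F\le1$ if $n\le1$, and $F=\{0\}$ if $n\ge2$.
\end{lemma}
\begin{proof}
$(i)$ Suppose that $\|v_h\|_h=1$ and $\|(A_0+U_h)v_h\|\to0$ along a subsequence. By \eqref{energy}, $\|v_h\|$ is bounded below, so a further subsequence converges in $L^2$ and locally uniformly to some $v\ne0$. By \eqref{limA}, we may pass to the limit in the sense of distributions. We find $e^{-z^2/4D}v\in\ker\Hs$, contradicting Lemma \ref{lem:limit}. This proves the estimate.

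For surjectivity, use \eqref{adm} and \eqref{tail} to choose $Z$ and $C_1$ such that $\mathcal T=A_0+U_h+C_1\mathbf 1_{[-Z,Z]}$ satisfies $\re\langle\mathcal Tv,v\rangle\ge c_h\|v\|_\Vc^2$ on the domain. Its formal adjoint satisfies the same bound on test functions, so $\|\varphi\|_\Vc\le C_h\|\mathcal T^*\varphi\|_{\Vc'}$ for $\varphi\in C_c^\infty$. By the Hahn--Banach theorem, $\mathcal T$ is onto $L^2$, hence bijective. Multiplication by $\mathbf 1_{[-Z,Z]}$ is compact from $\Vc$ to $L^2$. The Fredholm alternative and the estimate just proved give $(i)$.

$(ii)$ Suppose the claim fails along a subsequence, with $n=n(h)$. Let $d=2$ if $n\le1$ and $d=1$ otherwise. Schur triangularization gives orthonormal $e_1,\dots,e_d\in F$ with
$$(A_n+U_h)e_i=\sum_{j\le i}t_{ji}e_j,\qquad\re t_{ii}\le0 .$$
By \eqref{energy}, $\|e_i\|_h^2+n\|\rho e_i\|^2\le C$. Since $\|\rho e_i\|\ge1-Ch$, the degree $n$ is bounded, and we may assume it is constant. We may also assume that the $e_i$ converge, in $L^2$ and locally uniformly, to an orthonormal family. Testing the equations against a basis of test functions dual to this family shows that the $t_{ji}$ are bounded.

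Passing to the limit and multiplying by $e^{-z^2/4D}$, we get a $d$-dimensional invariant subspace of the self-adjoint operator $\Hs+n(1-\mu)$ on which all eigenvalues are $\le0$. By Lemma \ref{lem:limit}, the only eigenvalue of that operator which can be nonpositive is the simple eigenvalue $-1+n(1-\mu)$. It is positive for $n\ge2$, because $\mu<1/2$. This is a contradiction.
\end{proof}

\subsection{Construction of the profiles.}
Fix $W$ and $v_*$ as in Lemma \ref{lem:limit}.

\smallskip
\noindent\underline{\textit{An approximate solution.}} Choose real $\varphi_i\in C_c^\infty$ converging to $v_*$ in the norm $\sup e^{|z|}(|\varphi|+|\varphi'|+|\varphi''|)$. By dominated convergence,
$$A_*\varphi_i+c_*z^2\varphi_i-\varphi_i\log|\varphi_i|\to0\quad\text{in }L^2 .$$
Let $\bar v_h=\varphi_{i(h)}$, where $i(h)\to\infty$ slowly enough. By \eqref{limA} and \eqref{limU}, the error $r_h=A_0\bar v_h+G(\cdot,\bar v_h)$ tends to $0$ in $L^2$. Moreover, $\bar v_h\to v_*$ in $C^1_{loc}$, and $\rho|\bar v_h|\le M-1$ for some fixed $M$.

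\smallskip
\noindent\underline{\textit{A fixed point argument.}} Let $\eta_h=(\|r_h\|+h)^{1/2}$. Let $\mathcal B_h$ be the set of real continuous $\phi$ with $\rho|\phi|\le\eta_h$. It is closed and convex for the topology of locally uniform convergence. For $\phi\in\mathcal B_h$ set
$$U_\phi(z)=\int_0^1U\big(z,\bar v_h+\theta\phi\big)\,d\theta,\qquad\text{so that}\quad G(z,\bar v_h+\phi)-G(z,\bar v_h)=U_\phi\,\phi .$$

We claim that for any choice of $\phi_h\in\mathcal B_h$, the family $U_{\phi_h}$ satisfies the assumptions of Lemma \ref{lem:linear}. It is admissible by Lemma \ref{lem:conf}. By \eqref{limU}, it converges to $c_*z^2-1-\log|v_*|$ outside the zeros of $v_*$. For bounded real $\alpha$ and $\beta$,
$$\int_0^1\big|\log|\alpha+\theta\beta|\big|\,d\theta\le C+\big|\log|\alpha|\big| .$$
So \eqref{limU} also gives $|U_{\phi_h}|\le C(1+|\log|\bar v_h||)$ on compact sets. The right side is bounded in $L^2_{loc}$, because $\bar v_h\to v_*$ in $C^1_{loc}$ and $v_*$ has simple zeros. Hence the convergence holds in $L^1_{loc}$, which proves the claim.

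Since the choice of $\phi_h$ was arbitrary, Lemma \ref{lem:linear}$(i)$ holds uniformly for $\phi\in\mathcal B_h$ when $h$ is small. The real function $\Psi(\phi)=-(A_0+U_\phi)^{-1}r_h$ therefore satisfies
$$\|\rho\Psi(\phi)\|_\infty\le C\|\Psi(\phi)\|_h\le C\|r_h\|\le\eta_h .$$
So $\Psi$ maps $\mathcal B_h$ into itself.

For fixed $h$, the image of $\Psi$ is bounded in $\Vc$ by \eqref{energy}, hence relatively compact in $\mathcal B_h$. If $\phi_i\to\phi$ in $\mathcal B_h$, then $U_{\phi_i}\to U_\phi$ locally uniformly. Every weak limit of $\Psi(\phi_i)$ in $\Vc$ then equals $\Psi(\phi)$, by uniqueness. So $\Psi$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point $\phi_h$. The function $v_h=\bar v_h+\phi_h$ solves \eqref{eq:v}, and
\begin{equation}\label{eq:shape}
\rho|v_h|\le M,\qquad v_h\to v_*\ \text{locally uniformly},\qquad f:=\kappa e^{-z/h}v_h .
\end{equation}

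\smallskip
\noindent\underline{\textit{Regularity at the origin.}} Fix $h$ small. By \eqref{eq:shape}, $|f|\le C_h|y|^{-b}$ in $\R^N\setminus\{0\}$. We have $\ep b<\ep\gamma=2m\nu<2m$, and so $pb<b+2m<N$. Cutting off at $|y|\sim\delta$ produces errors $O(\delta^{N-2m-b})$, so $f$ solves \eqref{eq:f} in the sense of distributions on $\R^N$. By \eqref{duhamel},
$$f=e^{\Ls_0}f+\int_0^1e^{s\Ls_0}g(f)\,ds,$$
and the first term is bounded.

Fix $\theta\in(\ep b,2m)$. If $|f|\le C_h(1+|y|^{-d})$ with $0<d\le b$, then $|g(f)|\le C_h(1+|y|^{-k})$ with $k=d+\ep b<N$. For $0<t\le1$,
$$|\Kc_t|*|y|^{-k}\le C_h(|y|+t^\mu)^{-k}\le C_ht^{-\mu\theta}|y|^{-\max\{k-\theta,0\}},$$
and $t^{-\mu\theta}$ is integrable. So $d$ can be replaced by $\max\{d-(\theta-\ep b),0\}$. After finitely many steps $f$ is bounded, and then the integral formula shows that it is continuous. Thus $f$ is a radial profile.

We apply this construction to $J$ nonzero solutions of \eqref{eq:W} that are distinct up to sign, the first being $W_1$. By \eqref{eq:shape}, the resulting profiles are distinct up to sign for small $h$.

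\subsection{Counting the unstable modes.}
Let $f$ be the profile obtained from $W_1$. By Lemma \ref{lem:conf}, \eqref{limU} and \eqref{eq:shape}, Lemma \ref{lem:linear}$(ii)$ applies to $U_h=U(z,v_h(z))$.

Let $Y$ run over an orthonormal basis of real spherical harmonics, and let $n$ be the degree of $Y$. For $\phi\in\Ec$, put
$$\pi_Y\phi(z)=e^{z/h}\int_{\mathbb S^{N-1}}\phi(Re^{\mu hz}\xi)\,Y(\xi)\,d\xi .$$
Since $\gamma=\nu a<a$, we can apply Lemma \ref{lem:spec}$(iii)$ with some $k\in(\gamma,a)$. Then $|y|^\gamma\phi$ and the functions $|y|^b(y\cdot\nabla)^j\phi$, $0\le j\le m$, decay exponentially as $z\to\pm\infty$. Hence $\pi_Y\phi\in\Vc$.

By \eqref{conj}, $\pi_Y\Ls\phi=-(A_n+U_h)\pi_Y\phi$. So $\pi_Y\Ec$ is a finite dimensional invariant subspace of $A_n+U_h$ with eigenvalues in $\{\re\lambda\le0\}$. By Lemma \ref{lem:linear}$(ii)$, it has dimension at most one for the $N+1$ harmonics of degree $n\le1$, and it is trivial for all the others. The map $\phi\mapsto(\pi_Y\phi)_Y$ is injective, so $\dim\Ec\le N+1$. Together with Lemma \ref{lem:spec}$(i)$, this proves Proposition \ref{prop:1}.\hfill$\square$

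\section{The fourth order equation on the line.}\label{sec:5}

We now prove Proposition \ref{prop:2}. With $f_0$ and $\sigma$ as in \eqref{def:f0}, set
$$V=2f_0=2.16\,\sigma^7+0.058\,\sigma^2,\qquad H=\partial_y^4+\tfrac78-V,\qquad S=\tfrac14\big(y\partial_y+\tfrac12\big).$$
For $p=2$ we have $H+S=-\Ls_0-g'(f_0)$. The operator $H$ is symmetric and $S$ is antisymmetric. All the numbers below are obtained by rational arithmetic from
\begin{equation}\label{rules}
\begin{gathered}
y\partial_y\sigma^k=-2k(1-\sigma)\sigma^k,\qquad\int_\R\sigma^{k+1}=\frac{2k-1}{2k}\int_\R\sigma^k,\\
78\,\partial_y^2\sigma^k=2k(2k+1)\sigma^{k+1}-4k(k+1)\sigma^{k+2}.
\end{gathered}
\end{equation}

\subsection{The error term.}

\begin{lemma}[Size of the error]\label{lem:res}
The function $r=f_0''''+\frac14yf_0'+f_0-f_0^2$ satisfies $\|r\|<0.0029$.
\end{lemma}
\begin{proof}
By \eqref{rules},
\begin{align*}
r={}&1.08\Big(-\frac52\sigma^7+\frac72\sigma^8+\frac{57120\sigma^9-137088\sigma^{10}+80640\sigma^{11}}{6084}\Big)\\
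&+0.029\Big(\sigma^3+\frac{840\sigma^4-2688\sigma^5+1920\sigma^6}{6084}\Big)-f_0^2 .
\end{align*}
Put $y=\sqrt{78}\tan\theta$. Then
$$\sigma^k=\cos^{2k}\theta=4^{1-k}\cos\theta\sum_{j=0}^{k-1}\binom{2k-1}{k-1-j}\cos(2j+1)\theta .$$
Hence $r=\cos\theta\sum_{j=0}^{13}c_j\cos(2j+1)\theta$, and $\|r\|^2=\frac\pi2\sqrt{78}\sum c_j^2$. With an error less than $1$, the numbers $10^6c_j$ are
$$104,\ -304,\ 105,\ 62,\ -546,\ -380,\ 30,\ -18,\ -146,\ -111,\ -37,\ -6,\ 0,\ 0 .$$
So $\|r\|\le3.725\,(773+4)\,10^{-6}<0.0029$.
\end{proof}

\subsection{Control of the symmetric part.}
Let $E_0\le E_2$ be the first two min-max values of $H$ on even functions, and $E_1\le E_3$ those on odd functions. For an orthonormal pair $e,e'$ in $H^2(\R)$, the min-max principle gives
\begin{equation}\label{kyfan}
\langle He,e\rangle+\langle He',e'\rangle\ge
\begin{cases}E_0+E_2&\text{if $e,e'$ are even,}\\E_1+E_3&\text{if $e,e'$ are odd.}\end{cases}
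\end{equation}

\begin{lemma}[Eigenvalue bounds]\label{lem:eig}
We have
$$E_0\ge-1.03,\qquad E_1\ge-0.44,\qquad E_2\ge0.21,\qquad E_3\ge0.56 .$$
Moreover, $\chi=\sigma^{13}/\|\sigma^{13}\|$ satisfies $\langle H\chi,\chi\rangle\le-1.014$ and $\|S\chi\|\le0.172$.
\end{lemma}
\begin{proof}
Let $\alpha,\ell>0$ and $\eta=\sqrt\alpha\,\sigma^3$. Expanding $\|\phi''+\eta^2\phi\|^2\ge0$ gives
$$\|\phi''\|^2\ge2\|(\eta\phi)'\|^2-\int(2\eta'^2+\eta^4)|\phi|^2 .$$
Suppose that $\eta\phi$ is orthogonal to the first $n$ eigenfunctions of $-\partial_y^2+\ell^2y^2$. Then
$$\|(\eta\phi)'\|^2\ge\int\big((2n+1)\ell-\ell^2y^2\big)\eta^2|\phi|^2 .$$
With $\zeta=y^2/78$, we have $2\eta'^2\le\frac{12}{13}\alpha\zeta\sigma^6$. So, for any $\beta$,
$$\langle H\phi,\phi\rangle\ge\big(\tfrac78-\beta\big)\|\phi\|^2+\int\sigma^6\,\Phi(\zeta)|\phi|^2,$$
where
$$\Phi(\zeta)=\beta(1+\zeta)^6-0.058(1+\zeta)^4-\frac{2.16}{1+\zeta}-\frac{\alpha^2}{(1+\zeta)^6}+2(2n+1)\alpha\ell-\alpha\Big(156\ell^2+\frac{12}{13}\Big)\zeta .$$
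By parity, the orthogonality imposes no condition for $n=1$ and odd $\phi$. It imposes one condition for $n=2$ and even $\phi$, and one for $n=3$ and odd $\phi$. Hence $E_n\ge\frac78-\beta$ as soon as $\Phi\ge0$ on $[0,\infty)$. We make the following choices; the last three columns are rounded.
$$\begin{array}{c|cccc|cccc}
n&\alpha&\ell&\beta&\zeta_1&\Phi(0)&\Phi(\zeta_1)&\Phi'(\zeta_1)&\Phi''(\zeta_1)\\\hline
1&0.7&1/3&1.315&0&0.007&0.0070&-0.021&13.85\\
2&1.2&1/4&0.665&0.15&0.007&0.0148&-0.254&11.36\\
3&1.2&1/5&0.315&0.25&0.017&0.1656&-0.087&9.63
\end{array}$$
In each case $\Phi'''>0$ on $[0,\infty)$, so $\Phi'$ is convex. As $\Phi'(\zeta_1)<0$, the minimum of $\Phi$ on $[0,\zeta_1]$ is attained at an endpoint, and it is positive. For $\zeta\ge\zeta_1$, Taylor's formula gives
$$\Phi(\zeta)\ge\Phi(\zeta_1)-\frac{\Phi'(\zeta_1)^2}{2\Phi''(\zeta_1)}>0 .$$
This proves the bounds on $E_1$, $E_2$ and $E_3$.

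Next, \eqref{rules} gives $\|S\chi\|^2=17/576<0.172^2$ and, with errors less than $10^{-5}$,
\begin{gather*}
\|\chi''\|^2=0.07745,\qquad\|\chi''''\|^2=0.08193,\qquad\langle V\chi,\chi\rangle=1.96711,\\
\|V\chi\|^2=3.96044,\qquad\langle V\chi,\chi''''\rangle=0.22691 .
\end{gather*}
So $\bar E=\langle H\chi,\chi\rangle$ lies in $(-1.015,-1.014)$, and $\|H\chi\|^2-\bar E^2<0.018$. On even functions, the only spectral value of $H$ below $0.21$ is $E_0$. Hence $\langle(H-E_0)\chi,(H-0.21)\chi\rangle\ge0$, which is Temple's inequality:
$$E_0\ge\bar E-\frac{\|H\chi\|^2-\bar E^2}{0.21-\bar E}\ge-1.015-\frac{0.018}{1.224}\ge-1.03 .\qedhere$$
\end{proof}

\subsection{Existence and spectral stability.}
The Schwartz class is invariant under $e^{s\Ls_0}$ and its adjoint. It is therefore a core in $L^2$ for $H+S$ and for its adjoint $H-S$. By closure, the domain of $H+S$ lies in $H^2(\R)$, and on this domain
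\begin{equation}\label{energy1d}
\re\langle(H+S)\phi,\phi\rangle=\langle H\phi,\phi\rangle=\|\phi''\|^2+\int\big(\tfrac78-V\big)|\phi|^2 .
\end{equation}

\smallskip
\noindent\underline{\textit{Inversion on even functions.}} Write a real even Schwartz function as $\phi=\alpha\chi+\psi$ with $\psi\perp\chi$. By \eqref{kyfan} and Lemma \ref{lem:eig},
$$\langle H\psi,\psi\rangle\ge(-0.82+1.014)\|\psi\|^2=0.194\|\psi\|^2 .$$
Therefore
\begin{align*}
\langle(H\pm S)\phi,\psi-\alpha\chi\rangle&=\langle H\psi,\psi\rangle-\alpha^2\langle H\chi,\chi\rangle\pm2\alpha\langle S\chi,\psi\rangle\\
&\ge0.194\|\psi\|^2+1.014\,\alpha^2-0.344\,|\alpha|\,\|\psi\|\ \ge\ 0.15\|\phi\|^2 ,
\end{align*}
because $0.044\cdot0.864>0.172^2$. Since $\|\psi-\alpha\chi\|=\|\phi\|$, both $H+S$ and its adjoint are bounded below by $0.15$ on even functions. So $H+S$ is invertible there, and its inverse has norm at most $1/0.15$.

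Let $F$ be even with $\|F\|\le0.00375$, and let $\phi=(H+S)^{-1}F$. Then $\|\phi\|\le0.025$. Since $V\le2.218$, identity \eqref{energy1d} gives $\|\phi''\|^2\le1.5\,(0.025)^2$. Hence
\begin{equation}\label{inv}
\|\phi\|\le0.025,\qquad\|\phi\|_\infty\le\|\phi\|^{3/4}\|\phi''\|^{1/4}\le0.03 .
\end{equation}

\smallskip
\noindent\underline{\textit{The profile.}} Below, $o(1)$ refers to the limit $p\to2$ and vanishes for $p=2$. The function $f=f_0+\phi$ solves \eqref{eq:f} exactly when $(H+S)\phi=\mathcal N(\phi)-r_p$, where
$$r_p=-\Ls_0f_0-g(f_0),\qquad\mathcal N(\phi)=g(f_0+\phi)-g(f_0)-V\phi+\big(1-\tfrac1\ep\big)\phi .$$
By Lemma \ref{lem:res}, $\|r_p\|\le0.0029+o(1)$. Pointwise, for $|\phi|\le0.03$, we have
\begin{equation}\label{lip}
|\partial_\phi\mathcal N|\le2|\phi|+o(1)\le0.06+o(1).
\end{equation}
The real even functions satisfying the two bounds $\|\phi\|\le0.025$ and $\|\phi\|_\infty\le0.03$ form a closed subset of $L^2$. On it, for $p$ near $2$,
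$$\|\mathcal N(\phi)-r_p\|\le0.03\cdot0.025+0.0029+o(1)\le0.00375 .$$
By \eqref{inv}, the map $\phi\mapsto(H+S)^{-1}(\mathcal N(\phi)-r_p)$ preserves this set. By \eqref{lip}, its Lipschitz constant is at most $0.4+o(1)$. Its fixed point lies in $H^2(\R)\subset C_0$, and gives an even profile $f$ with $\|f-f_0\|_\infty\le0.03$.

\smallskip
\noindent\underline{\textit{The unstable modes.}} The space $\Ec$ is the sum of its even and odd parts. By Lemma \ref{lem:spec}$(iii)$, it is contained in $L^2$, and hence in the domain of $H+S$. By \eqref{lip}, $-\Ls=H+S+\tilde V$ with $\|\tilde V\|_\infty\le0.06+o(1)$.

Suppose the even part has dimension at least two. Then it contains a two dimensional invariant subspace that includes $\Lambda f$. The eigenvalues of $\Ls$ on this subspace are $1$ and some $\lambda$ with $\re\lambda\ge0$. We compute the trace in an orthonormal basis, using \eqref{energy1d} and \eqref{kyfan}:
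$$1\le1+\re\lambda\le-(E_0+E_2)+2\|\tilde V\|_\infty\le0.94+o(1).$$
This is impossible for $p$ near $2$. If the odd part had dimension at least two, the same argument with $f'$ would give
$$\tfrac14\le-(E_1+E_3)+2\|\tilde V\|_\infty\le o(1),$$
which is also impossible. Hence $\dim\Ec=2$. This proves Proposition \ref{prop:2} and completes the proof of Theorems \ref{theo:1} and \ref{theo:2}.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{BM} I. Bia{\l}ynicki-Birula and J. Mycielski, Nonlinear wave mechanics, \emph{Ann. Physics} 100 (1976), 62--93.
\bibitem{BD} P. Biernat and R. Donninger, Construction of a spectrally stable self-similar blowup solution to the supercritical corotational harmonic map heat flow, \emph{Nonlinearity} 31 (2018), 3543--3566.
\bibitem{BDS} P. Biernat, R. Donninger and B. Sch\"orkhuber, Stable self-similar blowup in the supercritical heat flow of harmonic maps, \emph{Calc. Var. Partial Differential Equations} 56 (2017), no. 171.
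\bibitem{BK} J. Bricmont and A. Kupiainen, Universality in blow-up for nonlinear heat equations, \emph{Nonlinearity} 7 (1994), 539--575.
\bibitem{BGW} C. J. Budd, V. A. Galaktionov and J. F. Williams, Self-similar blow-up in higher-order semilinear parabolic equations, \emph{SIAM J. Appl. Math.} 64 (2004), 1775--1809.
\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{G01} V. A. Galaktionov, On a spectrum of blow-up patterns for a higher-order semilinear parabolic equation, \emph{Proc. Roy. Soc. London A} 457 (2001), 1623--1643.
\bibitem{G09} V. A. Galaktionov, Five types of blow-up in a semilinear fourth-order reaction-diffusion equation: an analytic-numerical approach, \emph{Nonlinearity} 22 (2009), 1695--1741.
\bibitem{G10} V. A. Galaktionov, Incomplete self-similar blow-up in a semilinear fourth-order reaction-diffusion equation, \emph{Stud. Appl. Math.} (2010); arXiv:0902.1090.
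\bibitem{GNZ} T.-E. Ghoul, V. T. Nguyen and H. Zaag, Construction of type I blowup solutions for a higher order semilinear parabolic equation, arXiv:1805.06616.
\bibitem{GK} Y. Giga and R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 297--319.
\bibitem{JS} C. Ji and A. Szulkin, A logarithmic Schr\"odinger equation with asymptotic conditions on the potential, \emph{J. Math. Anal. Appl.} 437 (2016), 241--254.
\bibitem{KM} F. Kittaneh and Y. Manasrah, Improved Young and Heinz inequalities for matrices, \emph{J. Math. Anal. Appl.} 361 (2010), 262--269.
\bibitem{MZ} F. Merle and H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, \emph{Duke Math. J.} 86 (1997), 143--195.
\bibitem{St} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.
\bibitem{WZ} Z.-Q. Wang and C. Zhang, Convergence from power-law to logarithm-law in nonlinear scalar field equations, \emph{Arch. Ration. Mech. Anal.} 231 (2019), 45--61.
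\bibitem{Y} D. Yafaev, Sharp constants in the Hardy--Rellich inequalities, \emph{J. Funct. Anal.} 168 (1999), 121--144.
\bibitem{ZZ} C. Zhang and L. Zhang, Qualitative analysis on logarithmic Schr\"odinger equation with general potential, arXiv:2109.14858.
\end{thebibliography}

\end{document}
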